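# Cuts and Graph Limits with Local Node Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately the global structure of a graph can be learned under local node differential privacy (LNDP). We give a noninteractive $(\varepsilon,0)$-LNDP algorithm that outputs a synthetic graph preserving the value of Max-Cut, and of every partition problem with a constant number of parts, up to additive error $O(n^2/\log n)$. We prove a matching $\Omega(n^2/\log n)$ lower bound for Max-Cut. The same synthetic graph is within cut distance $O(1/\sqrt{\log n})$ of the input, so it estimates an arbitrary graphon at the nonprivate minimax rate.

We also study interaction. By lifting statistical query lower bounds to LNDP, we show that Max-Cut requires error $\Omega(n^2/\log^{3/2}n)$ with any number of rounds, against $O(n)$ in the central model. For degeneracy, interaction lowers the error from $\Omega(n/\log n)$ to $\tilde O(n^{2/3})$. This is an exponential saving in the number of nodes needed for a given normalized accuracy.

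## 1 Introduction

In a distributed social network, each participant sees only their own contacts. Raskhodnikova, Smith, Wagaman and Zavyalov [RSWZ26a] introduced *local node differential privacy* for analyzing such networks without a trusted server. Nodes publish randomized messages, and the messages together must hide the entire contact list of any one node. The noninteractive version of the model is denoted LNDP$^\star$.

Two general families of statistics have been studied in this model: functions of the degree distribution [RSWZ26a] and counts of small subgraphs [RSWZ26b]. For $k$-node templates of maximum degree above 1, the latter work shows that the optimal LNDP$^\star$ error is $\Theta(n^{k-1/2})$. This is a factor $\sqrt n$ above the central model.

Both families are averages of local observations. Many basic questions about a network instead concern the best way to partition it: whether it splits into two communities, how far it is from bipartite, or how well it can be clustered. In the theory of dense graph limits, partition problems are the global counterpart of subgraph counts, and the cut distance controls both [BCLSV08, BCLSV12]. We ask how well this global structure can be learned under LNDP, and whether interaction helps.

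### 1.1 Our Results

Table 1 summarizes the results.

| Problem | Central | Noninteractive local | Interactive local |
|---|---|---|---|
| $k$-node subgraph count | $\Theta(n^{k-1})$ | $\Theta(n^{k-1/2})$ | $O(n^{k-1/2})$ |
| Max-Cut | $O(n)$ | $\Theta(n^2/\log n)$ | $\Omega(n^2/\log^{3/2}n)$ |
| Graphon, in cut distance | $\Theta(1/\sqrt{\log n})$ | $\Theta(1/\sqrt{\log n})$ | $\Theta(1/\sqrt{\log n})$ |
| Degeneracy | $O(1)$ | $\Omega(n/\log n)$ | $\tilde O(n^{2/3})$ |

*Table 1: Error under node privacy with $\varepsilon=1$ and $\delta=n^{-2}$. For the first row, see [RSWZ26b]. The local bounds in the other rows come from this paper, except for the graphon lower bound, which holds without privacy [KV19].*

Our algorithm publishes one graph that answers all partition problems at once. Write $d_q(G,\hat G)\le\alpha$ if every $q$-part partition of either graph is matched by a partition of the other with the same part sizes and with all edge counts within $\alpha$ (Definition 2.1). Let $\delta_\square$ denote the cut distance.

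**Theorem 1.1 (Synthetic graph release).** *Let $n$ be sufficiently large and $\varepsilon\in[n^{-1/20},1]$. There is an $(\varepsilon,0)$-LNDP$^\star$ algorithm that, on every $n$-node graph $G$, outputs an $n$-node graph $\hat G$ such that, with probability $1-O(1/\log n)$,*

*(a) $d_q(G,\hat G)=O_q(n^2/\log n)$ for all $q$ simultaneously, and*

*(b) $\delta_\square(G,\hat G)=O(1/\sqrt{\log n})$.*

Part (a) covers the values of Max-Cut, Max-$q$-Cut, minimum bisection, densest $k$-subgraph for every $k$, and correlation clustering with $q$ clusters. The nodes run in polynomial time, but the server finds $\hat G$ by exhaustive search.

Part (b) gives an optimal graphon estimator. An $n$-node graph sampled from a graphon $W:[0,1]^2\to[0,1]$ is within expected cut distance $O(1/\sqrt{\log n})$ of $W$ [Lov12, Lemma 10.16]. No estimator, private or not, has a better worst-case rate [KV19]. The triangle inequality therefore gives the following.

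**Corollary 1.2.** *For $\varepsilon\in[n^{-1/20},1]$, the minimax risk of graphon estimation in cut distance under $(\varepsilon,0)$-LNDP$^\star$ is $\Theta(1/\sqrt{\log n})$, the same as without privacy.*

For comparison, the inverse counting lemma of [BCLSV08] converts $k$-node subgraph densities into cut distance $O(1/\sqrt{\log k})$. Applied to the counts of [RSWZ26b], it gives $1/\sqrt{\log\log n}$ at best.

We say that an algorithm has *error $\alpha$* if, on every $n$-node graph, it is within $\alpha$ of the true value with probability at least $2/3$.

**Theorem 1.3 (Error required for Max-Cut).** *Let $\varepsilon\le1$ and $\delta\le10^{-4}/n$. Suppose an $(\varepsilon,\delta)$-LNDP algorithm estimates the Max-Cut value with error $\alpha$.*

*(a) If the algorithm is noninteractive, then $\alpha=\Omega(n^2/\log n)$.*

*(b) With any number of rounds, $\alpha=\Omega(n^2/\log^{3/2}n)$.*

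Thus Theorem 1.1(a) is optimal up to a constant factor. A trusted curator estimates Max-Cut with error $O(n)$, so the gap between the local and central models is $n/\mathrm{polylog}(n)$. No graph parameter has a local error more than $n$ times its node sensitivity, because any two graphs are at most $n$ rewirings apart. Part (b) allows unlimited interaction, whereas the lower bounds of [RSWZ26a] are for boundedly many rounds and that of [RSWZ26b] is for one. We leave the remaining $\sqrt{\log n}$ factor in the interactive case open.

Finally, [RSWZ26a] ask whether interaction can reduce the error of LNDP algorithms. It can, by a large margin. The *degeneracy* of a graph is the largest minimum degree of any of its subgraphs.

**Theorem 1.4 (The power of interaction).** *Let $\varepsilon\le1$.*

*(a) For $\delta\le10^{-4}/n$, every $(\varepsilon,\delta)$-LNDP$^\star$ algorithm for degeneracy has error $\Omega(n/\log n)$.*

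*(b) For $\delta\in(0,\frac12]$, an interactive $(\varepsilon,\delta)$-LNDP algorithm has error $O\big((n\log n/\varepsilon)^{2/3}\log^{1/3}(1/\delta)\big)$.*

At the parameters of Table 1, error $\gamma n$ is attainable with interaction once $n\ge\tilde O(\gamma^{-3})$. Without interaction it requires $n\ge e^{\Omega(1/\gamma)}$.

### 1.2 Our Techniques

#### 1.2.1 Algorithm for Synthetic Graph Release

Each node projects its adjacency row to a point $y_i$ in a unit ball of polylogarithmic dimension. One edge moves this point by at most $n^{-1/2}$. Hence polynomially many nodes can report smooth functions of their points under pure privacy.

The server cannot learn the point cloud, since its dimension is too large. It can learn the cloud's Fourier transform at all frequencies of norm up to $\Theta(\log n)$. This determines every constant-dimensional projection of the cloud to within $O(1/\log n)$. A partition into $q$ parts is described by the $q$ sums of its points, and convex duality shows that $q$-dimensional projections determine which sums are achievable. Two further matrices convert these sums into edge counts with only a constant-factor loss.

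#### 1.2.2 Lower Bounds for Max-Cut

We encode a sign matrix as a graph in which each node sees one row or one column. The Max-Cut value reveals $\max_t\mathbb E|\langle t,x\rangle|$, where $x$ is a random row. We plant a hidden direction that changes this quantity but is hard to detect with statistical queries.

Lower bounds for tabular local privacy do not apply, because a column node sees data from every row. We show that the column nodes can do little with that view. After conditioning on the transcript and on all other rows, their effect on one row is a tilt $e^{\langle h,x\rangle}$. The vector $h$ can depend on the hidden direction, but privacy confines it to a ball of constant radius. All such tilts are concentrated on low Fourier degrees, so we can control them simultaneously. This argument does not involve the number of rounds.

### 1.3 Related Work

**Private graph analysis.** Graphon estimation under central node privacy began with [BCS15]. Random projections of adjacency rows were used for private graph publishing in [AJL13]. Our estimate of one matrix multiplies reports from randomly paired nodes, an idea taken from the block construction of [RSWZ26b]. Our degeneracy protocol combines peeling, used under local edge privacy in [DLR+22], with the Lipschitz reports and $\ell_2$ accounting of [RSWZ26a]. Under local edge privacy, Chen and Peng [CP26] show that interaction gives a polynomial gain for subgraph counting.

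**Tabular local privacy.** The connection between local privacy and statistical queries is due to [KLN+11]. Our noninteractive hard distributions follow the template of Dagan and Feldman [DF20], who use randomly shifted mixtures of product distributions with matching moments. We instantiate it with the priors of Cai and Low [CL11]. Studying inputs conditioned on a private transcript goes back to [MMP+10]. Noninteractive estimation of functions of linear projections was studied through polynomial approximation in [ZMW17, WGSX20]. We use reweighted random Fourier features [RR07] instead.

**Dense graphs.** Partition problems and the cut norm were developed in [GGR98, FK99]. Our use of the span of a sketch is in the spirit of randomized range finding [HMT11].

### 1.4 Organization

Section 2 gives definitions. Sections 3, 4 and 5 prove Theorems 1.1, 1.3 and 1.4, respectively. Appendix A states the two standard privacy facts that we use.

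## 2 Preliminaries

Graphs are simple and have node set $[n]$, with $n$ sufficiently large. We write $A$ for the adjacency matrix, $\Gamma(i)$ for the neighborhood of $i$, and $e_G(S,S')=\sum_{i\in S,j\in S'}A_{ij}$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\mathrm{TV}$ denotes total variation distance.

**Definition 2.1 (Partition distance).** The quantity $d_q(G,\hat G)$ is the least $\alpha$ for which the following holds, and also holds with the graphs exchanged. For every partition $V_1,\dots,V_q$ of $[n]$, there is a partition $\hat V_1,\dots,\hat V_q$ with $|\hat V_a|=|V_a|$ and $|e_G(V_a,V_b)-e_{\hat G}(\hat V_a,\hat V_b)|\le\alpha$ for all $a,b$.

**Definition 2.2 (Cut distance [BCLSV08]).** Let $(I,\hat I)$ and $(J,\hat J)$ be independent draws from a coupling of two uniform distributions on $[n]$. Then
$$\delta_\square(G,\hat G)=\min_{\text{couplings}}\ \max_{s,t:[n]^2\to[0,1]}\Big|\mathbb E\big[s(I,\hat I)\,t(J,\hat J)\,(A_{IJ}-\hat A_{\hat I\hat J})\big]\Big|.$$
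This equals the cut distance between the associated graphons.

### 2.1 Local Node Differential Privacy

Two graphs are *node neighbors* if they differ only in edges at one node, which is said to be *rewired*.

**Definition 2.3 (LNDP [RSWZ26a]).** A protocol draws public randomness and then runs in rounds, halting with probability 1. In each round, the public randomness and the earlier messages determine a set of nodes and a randomizer for each. These nodes apply their randomizers to their neighborhoods, using independent coins, and publish the results. The output is computed from the public randomness and the transcript $\pi$ of all messages.

The protocol is *$(\varepsilon,\delta)$-LNDP* if, for every value of the public randomness, all node neighbors $G,G'$ and all events $E$,
$$\Pr[\pi\in E\mid G]\le e^\varepsilon\Pr[\pi\in E\mid G']+\delta.$$
It is *LNDP$^\star$* if it also has only one round.

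Fix the public randomness. Grouping the messages by sender gives nonnegative functions $p_v$ with
$$\Pr[\pi\mid G]=\prod_{v\in[n]}p_v(\pi,\Gamma(v)).\tag{1}$$
We write sums over messages. For continuous messages, read these as integrals, taking each randomizer's density with respect to the average of its finitely many output distributions.

## 3 Algorithm for Synthetic Graph Release with LNDP$^\star$

This section proves Theorem 1.1. Set
$$K=\lfloor\tfrac1{40}\ln n\rfloor,\qquad \eta=1/K,\qquad m=K^5,\qquad N=\lfloor n^{1/4}\rfloor.$$
Given vectors $\xi_1,\dots,\xi_n\in\{\pm1\}^m$, the *sketch* of node $i$ is
$$y_i=\frac{z_i}{\max(1,\|z_i\|)},\qquad\text{where } z_i=\frac1{\sqrt{nm}}\sum_{j\in\Gamma(i)}\xi_j .$$

For $f,g\in\mathbb R^n$, let $\langle f,g\rangle_n=\frac1n\sum_if_ig_i$, with norm $\|\cdot\|_n$. Define $T=A/n$ and $Yf=\frac1n\sum_if_iy_i$. The adjoint of $Y$ is given by $(Y^*c)_i=\langle c,y_i\rangle$. The algorithm estimates three statistics:
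$$M_2=YY^*=\frac1n\sum_iy_iy_i^\top,\quad M_3=YTY^*=\frac1{n^2}\sum_{i,j}A_{ij}y_iy_j^\top,\quad \varphi(v)=\frac1n\sum_ie^{\mathrm i\langle v,y_i\rangle}.$$
Hats denote the same objects for a second graph $\hat G$, with the same vectors $\xi_j$.

Call a graph *faithful* if $\|Tf\|_n\le\|Yf\|+\eta\|f\|_n$ for all $f$. Call $G$ and $\hat G$ *similar* if both are faithful and
$$\|M_2-\hat M_2\|\le\eta^3,\qquad\|M_3-\hat M_3\|\le\eta^3,\qquad\sup_{\|v\|\le K}|\varphi(v)-\hat\varphi(v)|\le4e^{-K}.$$

**Algorithm overview.** A few random pairs of nodes report noisy functions of their sketches. The server estimates the three statistics and returns a faithful graph that fits the estimates. Below, $\mathcal V$ is a fixed $e^{-K}$-net of the ball of radius $K$ in $\mathbb R^m$, of size $e^{O(K^6)}$.

> **Algorithm 1.**
>
> *Public randomness.*
>
> 1. Draw uniform $\xi_1,\dots,\xi_n\in\{\pm1\}^m$. For each $a\in[N]$, draw uniform nodes $i_a,j_a$ and a vector $\omega_a\sim\mathcal N(0,KI_m)$. All draws are independent.
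> 2. If the $2N$ nodes are not distinct, or some $\|\omega_a\|>n^{1/4}$, return the empty graph.
>
> *Local randomization.*
>
> 3. Node $i=i_a$ releases $\psi_a=e^{K(\|y_i\|^2-1)/2}e^{\mathrm i\langle\omega_a,y_i\rangle}$, $Q_a=y_iy_i^\top$ and $p_a=A_{i_aj_a}y_i$. Node $j_a$ releases $p'_a=y_{j_a}$. Every real coordinate receives independent Laplace noise of scale $30m/\varepsilon$. Tildes denote the noisy values.
>
> *Aggregation.*
>
> 4. Set $\tilde M_2=\frac1N\sum_a\tilde Q_a$ and $\tilde M_3=\frac1N\sum_a\tilde p_a(\tilde p'_a)^\top$.
> 5. For $v\in\mathcal V$, set $\zeta_a(v)=\exp\big(\frac K2+\frac{\langle\omega_a,v\rangle}K-\frac{\|v\|^2}{2K}\big)\tilde\psi_a$. Split $[N]$ into $K^7$ nearly equal groups. Let $\tilde\varphi(v)$ be the median of the group means of $\zeta_a(v)$, taken separately for real and imaginary parts.
> 6. Return any faithful $\hat G$ such that $\|\hat M_2-\tilde M_2\|\le\eta^3/2$, $\|\hat M_3-\tilde M_3\|\le\eta^3/2$, and $|\hat\varphi-\tilde\varphi|\le e^{-K}$ on $\mathcal V$. If there is none, return the empty graph.

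Theorem 1.1 follows from Lemmas 3.1, 3.3 and 3.4.

### 3.1 Privacy and Estimation

**Lemma 3.1.** *Algorithm 1 is $(\varepsilon,0)$-LNDP$^\star$. With probability $1-O(1/K)$, its output is similar to $G$.*

*Proof.* *(Privacy.)* Fix public randomness that passes Step 2, and rewire a node $v$. Every noiseless report has $\ell_1$ norm at most $4m$. So the reports of $v$ and of its partner, if present, change by at most $16m$ in total.

For any other reporter, the edge to its partner is unchanged. Its sketch moves by at most $n^{-1/2}$, because projection onto the ball is a contraction. On the unit ball, its report is a Lipschitz function from $\ell_2$ to $\ell_1$, with constant at most
$$\sqrt2(K+n^{1/4})+2m+\sqrt m\le\sqrt2\,n^{1/4}+5m.$$
These reports therefore change by at most $2Nn^{-1/2}(\sqrt2n^{1/4}+5m)\le13m$ in total. The $\ell_1$ sensitivity is below $30m$, and Fact A.1 applies.

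*(The input is faithful.)* Define $Z$ like $Y$, using $z_i$ in place of $y_i$. The inner product $\langle z_i,z_j\rangle$ has mean $|\Gamma(i)\cap\Gamma(j)|/n$. Its variance is at most $3/m$, because a Rademacher sum of variance at most 1 has fourth moment at most 3. Bounding operator norms by Hilbert–Schmidt norms gives $\mathbb E\|Z^*Z-T^2\|^2\le3/m$.

Also, $\|z_i-y_i\|\le(\|z_i\|^2-1)_+$ and $\mathbb E\|z_i\|^2\le1$, so $\mathbb E\|Z-Y\|^2\le3/m$. By Markov's inequality, with probability $1-O(1/K)$ we have $\|Z^*Z-T^2\|\le\eta^2/4$ and $\|Z-Y\|\le\eta/2$. In that case
$$\|Tf\|_n\le\|Zf\|+\tfrac\eta2\|f\|_n\le\|Yf\|+\eta\|f\|_n.$$

*(Accuracy.)* Step 2 halts with probability $n^{-\Omega(1)}$, so we may analyze the process without it. Condition on the vectors $\xi_j$. The $N$ samples are then i.i.d.

The estimates $\tilde M_2,\tilde M_3$ are unbiased. Their expected squared Frobenius errors are $O(m^6/(\varepsilon^4N))\le n^{-1/20+o(1)}$. Hence both errors are at most $\eta^3/2$, except with probability $n^{-\Omega(1)}$.

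The factor $\exp(\langle\omega,v\rangle/K-\|v\|^2/2K)$ is the density of $\mathcal N(v,KI)$ relative to $\mathcal N(0,KI)$. Its second moment is $e^{\|v\|^2/K}\le e^K$. Under $\mathcal N(v,KI)$, the mean of $e^{\mathrm i\langle\omega,y\rangle}$ is $e^{\mathrm i\langle v,y\rangle-K\|y\|^2/2}$. Therefore
$$\mathbb E\zeta_a(v)=\varphi(v),\qquad\mathbb E|\zeta_a(v)|^2=O(e^{2K}m^2/\varepsilon^2).$$

Since $e^{4K}\le n^{1/10}$, each group mean has variance at most $e^{-2K}n^{-1/20+o(1)}$. It is thus within $e^{-K}/2$ of $\varphi(v)$ with probability at least $0.9$. By Hoeffding's inequality, $|\tilde\varphi(v)-\varphi(v)|\le e^{-K}$ except with probability $e^{-\Omega(K^7)}$. This permits a union bound over $\mathcal V$.

When all these events hold, $G$ itself is a valid choice in Step 6. Every valid choice is then similar to $G$, because $\varphi$ and $\hat\varphi$ are 1-Lipschitz. ∎

### 3.2 From Sketches to Partitions

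The next lemma shows that sketch sums determine edge counts.

**Lemma 3.2.** *Let $G,\hat G$ be similar, and let $f,g,\hat f,\hat g$ have $\|\cdot\|_n$-norm at most 1. Then*
$$\big|\langle f,Tg\rangle_n-\langle\hat f,\hat T\hat g\rangle_n\big|\le2\|Yf-\hat Y\hat f\|+2\|Yg-\hat Y\hat g\|+17\eta.$$

*Proof.* Let $c_f=(M_2+\eta^2I)^{-1}Yf$, $f^\circ=Y^*c_f$, $\hat f^\circ=\hat Y^*c_f$ and $D_f=\|Yf-\hat Y\hat f\|$. Define the same objects for $g$. The singular value decomposition of $Y$, together with $s/(s^2+\eta^2)\le1/(2\eta)$, gives
$$\|c_f\|\le\frac1{2\eta},\qquad\|f^\circ\|_n\le1,\qquad\|f-f^\circ\|_n\le1,\qquad\|Y(f-f^\circ)\|\le\frac\eta2.$$
By faithfulness, $\|T(f-f^\circ)\|_n\le2\eta$. Since $T$ is symmetric and $\langle f^\circ,Tg^\circ\rangle_n=c_f^\top M_3c_g$,
$$|\langle f,Tg\rangle_n-c_f^\top M_3c_g|\le4\eta.$$

For $\hat G$, we have $\|\hat f^\circ\|_n^2=c_f^\top\hat M_2c_f\le1+\eta/4\le4$. We also have $\|\hat Y\hat f^\circ-Yf^\circ\|=\|(\hat M_2-M_2)c_f\|\le\eta/2$. Thus $\|\hat Y(\hat f-\hat f^\circ)\|\le D_f+\eta$, and faithfulness gives $\|\hat T(\hat f-\hat f^\circ)\|_n\le D_f+4\eta$. It follows that
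$$|\langle\hat f,\hat T\hat g\rangle_n-c_f^\top\hat M_3c_g|\le(D_f+4\eta)+2(D_g+4\eta).$$
Finally, $|c_f^\top(M_3-\hat M_3)c_g|\le\eta/4$. Add the three bounds. ∎

**Lemma 3.3.** *Similar graphs satisfy $d_q(G,\hat G)=O_q(n^2/K)$.*

*Proof.* *(Matching one projection.)* Let $P$ be the orthogonal projection onto a subspace of dimension at most $q$. We claim that some permutation $\tau$ of $[n]$ satisfies
$$\frac1n\sum_i\|P(y_i-\hat y_{\tau(i)})\|=O_q(1/K).\tag{2}$$
Let $I$ be uniform in $[n]$. By Kantorovich duality and Birkhoff's theorem, it suffices to bound $\mathbb EF(Py_I)-\mathbb EF(P\hat y_I)$ for 1-Lipschitz $F$ with $F(0)=0$. Clip $F(x)$ to have absolute value at most $\min\{1,(2-\|x\|)_+\}$. This preserves the Lipschitz constant and the values on the unit ball.

Let $X$ be an independent random vector in the subspace, with $\mathbb E\|X\|=O_q(1)$ and with characteristic function supported in the unit ball. To obtain its density, take a smooth bump supported in the ball of radius $1/2$ and normalize the squared modulus of its Fourier transform.

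By Fourier inversion, the densities of $Py_I+X/K$ and $P\hat y_I+X/K$ differ pointwise by $O_q(K^qe^{-K})$. So the difference of expectations is at most $2\mathbb E\|X\|/K+O_q(K^qe^{-K})$. This proves (2).

*(A fractional partition.)* Fix $V_1,\dots,V_q$. Consider all tuples $\rho_1,\dots,\rho_q\in[0,1]^n$ with $\sum_a\rho_a=\mathbf 1$ and $\sum_i\rho_a(i)=|V_a|$. Their images $(\hat Y\rho_a)_a$ form a compact convex set. Let $D$ be the distance from $(Y1_{V_a})_a$ to this set, in the norm $\sum_a\|\cdot\|$.

By duality, there are vectors $w_a$ with $\|w_a\|\le1$ such that every feasible $\rho$ satisfies
$$\sum_a\langle w_a,Y1_{V_a}-\hat Y\rho_a\rangle\ge D.$$
Apply (2) to the span of $w_1,\dots,w_q$, and take $\rho_a=1_{\tau(V_a)}$. This shows $D=O_q(1/K)$. For a tuple $\rho$ attaining $D$, Lemma 3.2 gives, for all $a,b$,
$$|e_G(V_a,V_b)-n^2\langle\rho_a,\hat T\rho_b\rangle_n|=O_q(n^2/K).$$

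*(Rounding.)* Independently place each node $i$ in $\hat V_a$ with probability $\rho_a(i)$. Then $e_{\hat G}(\hat V_a,\hat V_b)$ has mean $n^2\langle\rho_a,\hat T\rho_b\rangle_n$ and variance $O(n^3)$. The size $|\hat V_a|$ has mean $|V_a|$ and variance at most $n$.

So some outcome has all edge counts within $O_q(n^{3/2})$ of their means and all sizes within $O_q(\sqrt n)$ of theirs. Moving $O_q(\sqrt n)$ nodes makes the sizes exact and changes the edge counts by $O_q(n^{3/2})$. The same argument applies with the graphs exchanged. ∎

### 3.3 From Sketches to Cut Distance

The permutation in (2) depends on the subspace. For the cut distance, we need one coupling that works in all directions.

**Lemma 3.4.** *Similar graphs satisfy $\delta_\square(G,\hat G)=O(K^{-1/2})$.*

*Proof.* Let $r=\lfloor K/4\rfloor$, and let $P$ project onto the top $r$ eigenvectors of $M_2+\hat M_2$. This matrix has trace at most 2. So, for uniform $I,\hat I$ and every unit vector $w$,
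$$\mathbb E|\langle w,y_I-Py_I\rangle|\le\sqrt{2/r},\qquad\mathbb E|\langle w,\hat y_{\hat I}-P\hat y_{\hat I}\rangle|\le\sqrt{2/r}.\tag{3}$$

Let $U=Py_I+X/\sqrt r$, where $X$ is an independent standard Gaussian vector in the range of $P$. Define $\hat U=P\hat y_{\hat I}+\hat X/\sqrt r$ in the same way. We use the tail bound $\Pr[\|X\|^2>s]\le2^{r/2}e^{-s/4}$. By Fourier inversion, the densities of $U$ and $\hat U$ differ pointwise by at most
$$\Big(\frac r{2\pi}\Big)^{r/2}\Big(4e^{-K}+2\Pr\big[\sqrt r\|X\|>K\big]\Big)\le6\Big(\frac r\pi\Big)^{r/2}e^{-K}.$$
The ball of radius 4 has volume at most $(32\pi e/r)^{r/2}$. Each of $U,\hat U$ lies outside it with probability at most $\Pr[\|X\|^2>9r]\le e^{-r}$. Hence
$$\mathrm{TV}(U,\hat U)\le6(32e)^{r/2}e^{-4r}+e^{-r}=O(e^{-r}).$$

Couple $(I,X)$ with $(\hat I,\hat X)$ so that $U=\hat U$ except with this probability. When they agree, $P(y_I-\hat y_{\hat I})=(\hat X-X)/\sqrt r$. Together with (3), this gives
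$$\sup_{\|w\|\le1}\mathbb E|\langle w,y_I-\hat y_{\hat I}\rangle|=O(r^{-1/2}).\tag{4}$$

Given $s,t$ as in Definition 2.2, let $f_i=\mathbb E[s\mid I=i]$ and $\hat f_i=\mathbb E[s\mid\hat I=i]$. Define $g,\hat g$ from $t$ in the same way. The expectation in that definition equals $\langle f,Tg\rangle_n-\langle\hat f,\hat T\hat g\rangle_n$. By (4), the vector $Yf-\hat Y\hat f=\mathbb E[s\cdot(y_I-\hat y_{\hat I})]$ has norm $O(r^{-1/2})$, and likewise for $g$. Lemma 3.2 finishes the proof. ∎

## 4 Error Required for Max-Cut with LNDP

This section proves Theorem 1.3. We may assume $\varepsilon=1$. We bound distances between transcripts for fixed public randomness. Averaging gives the same bounds when the public randomness is included in the transcript.

We use the following testing principle. Suppose a graph parameter is below $c-\alpha$ with probability $1-o(1)$ under one input distribution, and above $c+\alpha$ with probability $1-o(1)$ under another. Then an algorithm with error $\alpha$ has transcript distributions at distance at least $1/3-o(1)$.

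Let $\mathcal U$ be the uniform distribution on $\{\pm1\}^d$. In this section hats denote Fourier coefficients: $\hat f(S)=\mathbb E_{\mathcal U}[f\chi_S]$, where $\chi_S(x)=\prod_{j\in S}x_j$. If $\phi_u(x)=\phi(u_1x_1,\dots,u_dx_d)$ and $u\sim\mathcal U$, Parseval's identity gives
$$\mathbb E_u\big(\mathbb E_{\mathcal U}[f\phi_u]\big)^2=\sum_S\hat f(S)^2\hat\phi(S)^2\le\|f\|_\infty^2\max_S\hat\phi(S)^2.\tag{5}$$

### 4.1 Matrix Encodings and Their Properties

**Definition 4.1.** A *matrix encoding* maps $X\in\{\pm1\}^{N\times d}$, with rows $x_1,\dots,x_N$, to an $n$-node graph $G[X]$ with $N$ designated *row nodes*. It must satisfy three conditions:

1. The neighborhood of row node $i$ depends only on $x_i$.
2. The neighborhood of each other node depends on at most one column of $X$.
3. Changing $x_i$ changes only edges at row node $i$.

For a distribution $\mu$ on $\{\pm1\}^d$, define
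$$\Phi(\mu)=\frac1d\max_{t\in\{\pm1\}^d}\mathbb E_{x\sim\mu}|\langle t,x\rangle|.$$

**Lemma 4.2.** *For $d\le\log^3n$, there are a matrix encoding and numbers $\kappa$ and $\kappa'\ge n^2/20$ with the following property. If the rows are i.i.d. from a distribution $\mu$ that is invariant under $x\mapsto-x$, then with probability $1-o(1)$,*
$$\mathrm{MaxCut}(G[X])=\kappa+\kappa'\Phi(\mu)\pm O(n^{5/3}).$$

*Proof.* Let $B=\lfloor n/(4d)\rfloor$ and $N=n-2dB$. The row nodes form a clique $R$. The other nodes form a clique $C$, divided into classes $C_{j,b}$ of size $B$, for $j\in[d]$ and $b=\pm1$. Join row node $i$ to all of $C_{j,x_{ij}}$, for each $j$. This is a matrix encoding, and its number of edges $|E|$ does not depend on $X$.

For a cut $s\in\{\pm1\}^n$, let $S_R$, $S_C$ and $S_{j,b}$ be the sums of $s$ over the corresponding sets. Put $t_j=(S_{j,-1}-S_{j,1})/(2B)\in[-1,1]$. The cut has size
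$$\frac{|E|}2-\frac12\sum_{vv'\in E}s_vs_{v'}=\kappa-\frac14\big(S_R^2+S_RS_C+S_C^2\big)+\frac B2\sum_{i\in R}s_i\langle t,x_i\rangle,$$
where $\kappa=|E|/2+n/4$. The expression in parentheses is nonnegative. By convexity, the maximum cut is therefore at most $\kappa+\frac B2\max_{t\in\{\pm1\}^d}\sum_i|\langle t,x_i\rangle|$.

Conversely, let $t$ attain $\Phi(\mu)$. Set $s=-bt_j$ on $C_{j,b}$, and set $s_i=\operatorname{sign}\langle t,x_i\rangle$, breaking ties with fair coins. Then $S_C=0$ and $\mathbb ES_R^2=N$. With probability $1-o(1)$, this cut has size at least $\kappa+\frac B2\sum_i|\langle t,x_i\rangle|-n^{3/2}$.

By Hoeffding's inequality, with probability $1-o(1)$, all $2^d$ averages $\frac1{Nd}\sum_i|\langle t,x_i\rangle|$ are within $n^{-1/3}$ of their means. Take $\kappa'=BNd/2$. ∎

### 4.2 Noninteractive Algorithms

We use the following result, rescaled to $[-\frac12,\frac12]$. It combines [CL11, Lemma 1] with Bernstein's theorem that the best degree-$L$ approximation to $|x|$ on $[-1,1]$ has error $(0.280\ldots+o(1))/L$.

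**Fact 4.3.** *For every sufficiently large even $L$, there are symmetric distributions $\lambda_0,\lambda_1$ on $[-\frac12,\frac12]$ that have equal moments up to order $L$ and satisfy $\mathbb E_{\lambda_1}|\theta|-\mathbb E_{\lambda_0}|\theta|\ge1/(4L)$.*

Set $L=2\lceil5\ln n\rceil$ and $d=64L^2$. For $u\in\{\pm1\}^d$ and $c\in\{0,1\}$, define $\mu_u^c$ as follows: draw $\theta\sim\lambda_c$, and then draw independent signs $x_j$ with means $\theta u_j$.

Given $\theta$, the sum $\langle t,x\rangle$ has mean $\theta\langle t,u\rangle$ and variance at most $d$. So $\Phi(\mu^0_u)\le\mathbb E_{\lambda_0}|\theta|+d^{-1/2}$. By Jensen's inequality,
$$\Phi(\mu_u^1)\ge\frac1d\,\mathbb E_{\mu^1_u}|\langle u,x\rangle|\ge\mathbb E_{\lambda_1}|\theta|\ge\Phi(\mu_u^0)+\frac1{8L}.\tag{6}$$

The next lemma allows all nodes other than the row nodes to know $u$. Section 5 uses this freedom.

**Lemma 4.4.** *Let $(G_u)_u$ be matrix encodings with the same row nodes, whose neighborhoods do not depend on $u$. Run a $(1,\delta)$-LNDP$^\star$ algorithm, with $\delta\le1/3$, on $G_u[X]$. Let $P_u^c$ be the law of the transcript when the rows are i.i.d. from $\mu^c_u$. Then*
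$$\mathbb E_{u\sim\mathcal U}\,\mathrm{TV}(P_u^0,P_u^1)\le N\delta+o(1).$$

*Proof.* Let $\phi_u$ be the difference of the densities of $\mu_u^1$ and $\mu_u^0$ relative to $\mathcal U$. It has the form required in (5), with $\hat\phi(S)=\mathbb E_{\lambda_1}\theta^{|S|}-\mathbb E_{\lambda_0}\theta^{|S|}$. Thus $|\hat\phi(S)|\le2^{-L}$ for all $S$. Also, $\mathbb E_{\mathcal U}|\phi_u|\le2$.

We change the distribution of one row at a time. Fix $u$ and all the other rows, and call the changing row $x$. The messages of the other row nodes do not depend on $x$. The changing row node sends $y\sim R(\cdot\mid x)$, where $R$ depends neither on $u$ nor on the other rows. The remaining messages form $d$ independent groups, with laws $Q_j(\cdot\mid x_j)$.

*(Column messages.)* Write $Q_j(\cdot\mid x_j)=(1+x_j\tau_j)\bar Q_j$, where $\bar Q_j$ is the average of the two laws. Under $\bar Q=\bigotimes_j\bar Q_j$, the variables $\tau_j\in[-1,1]$ are independent and have mean zero. Let $s_j=\mathbb E\tau_j^2$.

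By privacy, the joint laws of the groups on $x=\mathbf 1$ and $x=-\mathbf 1$ have overlap $1-\mathrm{TV}\ge(1-\delta)/e$. The overlap is at most their Bhattacharyya coefficient, which is $\prod_j\mathbb E\sqrt{1-\tau_j^2}\le e^{-\sum_js_j/2}$. Hence $\sum_js_j\le3$.

*(The row message.)* Let $f_y(x)=\min\{R(y\mid x),\,eR(y\mid\mathbf 1)\}$. Then $\sum_y\|f_y\|_\infty\le e$. By privacy, $\sum_y(R(y\mid x)-f_y(x))\le\delta$ for every $x$.

*(Combining them.)* Changing this row's distribution changes the transcript law by at most
$$\delta+\frac12\sum_y\mathbb E_{\bar Q}\Big|\sum_S\widehat{f_y\phi_u}(S)\prod_{j\in S}\tau_j\Big|\le\delta+\frac12\sum_y\Big(\sum_S\widehat{f_y\phi_u}(S)^2\prod_{j\in S}s_j\Big)^{1/2},$$
where we used orthogonality of the products. For any integer $k\ge0$, the inner sum is at most
$$\sum_{|S|\le k}\widehat{f_y\phi_u}(S)^2+4\|f_y\|_\infty^2\sum_{\ell>k}\frac{3^\ell}{\ell!}.$$
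This bound does not involve the other rows. Average over $u$, using Jensen's inequality and applying (5) to each $f_y\chi_S$. Summing over the $N$ rows gives
$$\mathbb E_u\mathrm{TV}(P^0_u,P^1_u)\le N\delta+\frac{eN}2\Big((d+1)^k4^{-L}+4\sum_{\ell>k}\frac{3^\ell}{\ell!}\Big)^{1/2}.$$
Take $k=\lceil4\ln n/\ln\ln n\rceil$. Then $(d+1)^k=n^{8+o(1)}$, $4^{-L}\le n^{-13}$, and the tail sum is $n^{-4+o(1)}$. ∎

*Proof of Theorem 1.3(a).* Use the encoding of Lemma 4.2 for every $u$. By Lemma 4.4, some $u$ gives transcript distance at most $10^{-4}+o(1)$. By (6) and Lemma 4.2, the two Max-Cut values concentrate at points $\Omega(n^2/\log n)$ apart. Apply the testing principle. ∎

### 4.3 Fully Interactive Algorithms

The next theorem lifts statistical query hardness to LNDP. The parameter $\beta$ measures how well one bounded query can detect the hidden distribution.

**Theorem 4.5 (Lifting).** *Let $u$ be a random index. Let $\mu_u$ have density $1+\phi_u$ relative to $\mathcal U$, with $\|\phi_u\|_\infty\le1$. Suppose that*
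$$\mathbb E_u\big(\mathbb E_{\mathcal U}[f\phi_u]\big)^2\le\beta^2\|f\|_\infty^2\qquad\text{for all }f.$$
*Run any $(1,\delta)$-LNDP protocol on a fixed matrix encoding. Let $P_{\mathcal U}$ and $P_u$ be the transcript laws for i.i.d. rows from $\mathcal U$ and $\mu_u$. Then, for an absolute constant $C$,*
$$\mathbb E_u\mathrm{TV}(P_{\mathcal U},P_u)\le N\big(e^{C\sqrt d}\beta+400\delta\big).$$

*Proof.* Unmarked expectations and probabilities are over $x\sim\mathcal U$. Fix a row index $i$. Write $P(\pi\mid x,X_{-i})$ for the probability of $\pi$ when row $i$ is $x$ and the other rows are $X_{-i}$. Define
$$\bar P(\pi\mid X_{-i})=\mathbb E\,P(\pi\mid x,X_{-i}),\qquad w_{\pi,X_{-i}}(x)=\frac{P(\pi\mid x,X_{-i})}{\bar P(\pi\mid X_{-i})},$$
the latter whenever the denominator is positive. Each $w$ is a density relative to $\mathcal U$. Its *defect* is
$$\operatorname{def}(w)=\mathbb E[w1_{w>6}]+\Pr[w<1/6].$$

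By privacy, $P(\cdot\mid x,X_{-i})$ and $\bar P(\cdot\mid X_{-i})$ satisfy the $(1,\delta)$ inequality in both directions. Since $e/6<1/2$, the transcripts on which one law exceeds 6 times the other have mass at most $2\delta$ under the larger law. Averaging over $x$ gives, for every $X_{-i}$,
$$\sum_\pi\bar P(\pi\mid X_{-i})\operatorname{def}(w_{\pi,X_{-i}})\le4\delta.\tag{7}$$

The main step is a bound that holds for all values of the other rows at once.

**Claim 4.6.** *For each $i$ and $\pi$, there are numbers $\gamma_i(\pi,u)\ge0$ with $\mathbb E_u\gamma_i(\pi,u)\le e^{C\sqrt d}\beta$ such that, for all $u$ and all $w=w_{\pi,X_{-i}}$,*
$$|\mathbb E[w\phi_u]|\le\gamma_i(\pi,u)+100\operatorname{def}(w).$$

*Proof of Claim 4.6.* As $X_{-i}$ varies, choose a density $w_0=w_{\pi,X_{-i}}$ of least defect. (If none is defined, take $\gamma_i=0$.) Let $f=w_01_{w_0\le6}$. This function depends only on $i$ and $\pi$.

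If $\operatorname{def}(w)>1/100$, the inequality is trivial. Otherwise, both $w$ and $w_0$ lie in $[1/6,6]$ on a set $H$ of measure at least $0.98$.

By (1) and Definition 4.1, each of $w,w_0$ is the factor of row node $i$ times a product of single-coordinate functions. The factor of row node $i$ is the same for both. Every coordinate takes both signs on $H$, so all the single-coordinate functions are positive. Thus, on the whole cube,
$$w(x)=w_0(x)\,e^{h_0+\langle h,x\rangle}$$
for some $h_0\in\mathbb R$ and $h\in\mathbb R^d$.

The set $H\cap(-H)$ has measure at least $0.96$, and on it $|h_0\pm\langle h,x\rangle|\le2\ln6$. Hence $|h_0|\le2\ln6$, and $|\langle h,x\rangle|\le2\ln6$ on this set. The Paley–Zygmund inequality gives $\Pr[|\langle h,x\rangle|\ge\|h\|/2]\ge3/16$. Therefore $\|h\|^2\le(4\ln6)^2\le52$.

The part of $w$ that $f$ omits is small:
$$\mathbb E[w1_{w_0>6}]\le6\Pr[w_0>6]+\operatorname{def}(w)\le\operatorname{def}(w_0)+\operatorname{def}(w)\le2\operatorname{def}(w).$$

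For the rest, expand $e^{\langle h,x\rangle}=\sum_Sa_S\chi_S(x)$. Then
$$\sum_Sd^{|S|/2}a_S^2=\prod_j\big(\cosh^2h_j+\sqrt d\sinh^2h_j\big)\le e^{(1+\sqrt d)\|h\|^2}.$$
By Cauchy–Schwarz,
$$\big|\mathbb E[fe^{h_0+\langle h,x\rangle}\phi_u]\big|\le36\,e^{26(1+\sqrt d)}\Big(\sum_Sd^{-|S|/2}\,\widehat{f\phi_u}(S)^2\Big)^{1/2}.$$
Define $\gamma_i(\pi,u)$ to be the right side, which does not depend on $w$. Applying the hypothesis to each $f\chi_S$ shows that the sum has mean at most $36\beta^2(1+d^{-1/2})^d\le36\beta^2e^{\sqrt d}$ over $u$. Jensen's inequality proves the claim. ∎

Fix $u$. Let $P^{(i)}$ be the transcript law when the first $i$ rows come from $\mu_u$ and the rest from $\mathcal U$. With the other rows drawn as in this hybrid,
$$P^{(i)}(\pi)-P^{(i-1)}(\pi)=\mathbb E_{X_{-i}}\Big[\bar P(\pi\mid X_{-i})\,\mathbb E[w_{\pi,X_{-i}}\phi_u]\Big].$$
By Claim 4.6 and (7), there are $D_i(\pi)\ge0$ with $\sum_\pi D_i(\pi)\le400\delta$ such that
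$$P^{(i)}(\pi)\ge(1-\gamma_i(\pi,u))\,P^{(i-1)}(\pi)-D_i(\pi).$$
It follows that
$$P_u(\pi)\ge\Big(1-\sum_i\gamma_i(\pi,u)\Big)P_{\mathcal U}(\pi)-\sum_iD_i(\pi).$$
This holds by induction when $\sum_i\gamma_i(\pi,u)\le1$, and trivially otherwise. Hence
$$\mathrm{TV}(P_{\mathcal U},P_u)\le\sum_i\mathbb E_{\pi\sim P_{\mathcal U}}\gamma_i(\pi,u)+400N\delta.$$
The law $P_{\mathcal U}$ does not depend on $u$, so averaging over $u$ proves the theorem. ∎

*Proof of Theorem 1.3(b).* Now take $d=2\lceil2\log_2n\rceil$ and $u\sim\mathcal U$. Define
$$\phi_u(x)=\tfrac12\Big(2^{-d/2}-\cos\big(\tfrac\pi4\langle u,x\rangle\big)\Big).$$
We have $\cos(\frac\pi4\sum_jx_j)=\operatorname{Re}\prod_j\frac{1+\mathrm ix_j}{\sqrt2}$. So $\phi_u$ has mean zero, and its Fourier coefficients have magnitude at most $2^{-d/2}\le n^{-2}$. By (5), Theorem 4.5 applies with $\beta=n^{-2}$. For the encoding of Lemma 4.2, some $u$ therefore gives transcript distance at most $0.04+o(1)$.

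It remains to compare the Max-Cut values. Let $z=\langle u,x\rangle$ with $x\sim\mathcal U$. Then $\Phi(\mu_u)-\Phi(\mathcal U)\ge\mathbb E[|z|\phi_u]/d$. We use $\mathbb E\cos(\theta z)=\cos^d\theta$ and the Fejér identity for integers,
$$|z|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos\theta z}{1-\cos\theta}\,d\theta.$$
They give
$$\mathbb E[|z|\phi_u]=\frac1{4\pi}\int_{-\pi}^\pi\frac{\frac12\cos^d(\theta+\frac\pi4)+\frac12\cos^d(\theta-\frac\pi4)-2^{-d/2}\cos^d\theta}{1-\cos\theta}\,d\theta.$$
The numerator is nonnegative, by convexity of $s\mapsto s^d$ for even $d$. When $|\theta-\frac\pi4|\le d^{-1/2}$, it is at least $\frac14-2^{-d/2}\ge\frac18$. Therefore $\mathbb E[|z|\phi_u]\ge1/(32\pi\sqrt d)$.

Both $\mathcal U$ and $\mu_u$ are invariant under $x\mapsto-x$. By Lemma 4.2, their Max-Cut values concentrate at points $\Omega(n^2/d^{3/2})$ apart. Apply the testing principle. ∎

## 5 Degeneracy and the Power of Interaction

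### 5.1 Error Required without Interaction

*Proof of Theorem 1.4(a).* Use $L$, $d$ and $\mu_u^c$ from Section 4.2. Write $\bar x=\langle u,x\rangle/d$ and $g=1/(32L)$. The law of $\bar x$ under $\mu_u^c$ is symmetric and does not depend on $u$; we mark it with the subscript $c$. By (6),
$$\int_0^1\big(\Pr\nolimits_1[\bar x\ge\tau+g]-\Pr\nolimits_0[\bar x>\tau]\big)\,d\tau\ge\tfrac12\mathbb E_1|\bar x|-g-\tfrac12\mathbb E_0|\bar x|\ge g.$$
Choose $\tau$ at which the integrand is at least $g$, and let $p=\Pr_0[\bar x>\tau]$. Necessarily $\tau\le1-g$.

*(The encoding.)* Let $B=\lfloor n/(8d)\rfloor$ and $N=dB$. Take $N$ row nodes, classes $C_{j,b}$ of size $B$, and a set $Q$ of the remaining $n-3N\ge5N$ nodes. Put $D_u=\bigcup_jC_{j,u_j}$ and $k=|Q|+N(1+\tau)/2$. The graph $G_u[X]$ has the following edges:

- Row node $i$ is joined to all of $Q$, and to all of $C_{j,x_{ij}}$ for each $j$.
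- The set $D_u$ is a clique and is joined to all of $Q$.
- The set $Q$ induces an $r$-regular circulant graph, where $r$ is the largest even integer at most $k-N-Np$. Note that $0\le r<|Q|$.

Row node $i$ has $N(1+\bar x_i)/2$ neighbors in $D_u$. These encodings satisfy the hypotheses of Lemma 4.4, so some $u$ gives transcript distance at most $10^{-4}+o(1)$.

*(Rows from $\mu_u^1$.)* With probability $1-o(1)$, at least $N(p+g)-n^{2/3}$ rows have $\bar x_i\ge\tau+g$. Consider the subgraph induced by these rows, $D_u$ and $Q$. Its row nodes have degree at least $k+gN/2$. Its nodes in $D_u$ have degree at least $|Q|+N-1\ge k+gN/2-1$. Its nodes in $Q$ have degree at least $k+gN-n^{2/3}-2$. So the degeneracy is at least $k+\Omega(n/\log n)$.

*(Rows from $\mu_u^0$.)* With probability $1-o(1)$, at most $Np+n^{2/3}$ rows have $\bar x_i>\tau$. Consider any subgraph of minimum degree above $k$. It contains no column node outside $D_u$, because those nodes have degree at most $N$. Hence all its rows have $\bar x_i>\tau$. It has more than $k>2N$ nodes, so it contains a node of $Q$. That node has degree at most $r+N+Np+n^{2/3}$ in the subgraph. So the degeneracy is at most $k+n^{2/3}$.

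The testing principle finishes the proof. ∎

### 5.2 An Interactive Algorithm

The algorithm removes low-degree nodes gradually, so that one edge has little effect on any report. For a positive integer $\ell$, set
$$J=(\ell+1)\lceil\log_2n\rceil,\qquad\sigma=\frac{4\sqrt{J\ln(1/\delta)}}\varepsilon,\qquad\Lambda=4\sigma\sqrt{\ln n},\qquad\Delta=\frac n\ell.$$
Choose the largest $\ell$ with $\Lambda\sqrt n\le\Delta$. Then $\Delta$ has the order claimed in Theorem 1.4(b). If no such $\ell$ exists, the claimed bound is $\Omega(n)$ and holds trivially.

> **Algorithm 2.** The procedure Test$(k)$ starts with $s_i^0=1$ for all $i$. For $t=0,\dots,\ell$:
>
> 1. Each node $i$ publishes $\tilde s_i^t=s_i^t+\mathcal N(0,\sigma^2)$. Let $c_i^t$ be this value clipped to $[-\Lambda,\Lambda]$.
> 2. Each node sets $s_i^{t+1}=\min\big\{s_i^t,\ \frac1\Delta\big(\sum_{j\in\Gamma(i)}c_j^t-k\big)_+\big\}$.
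>
> Test$(k)$ accepts if $\sum_i\tilde s_i^\ell>\Delta$. Run binary search on $\{0,\dots,n\}$, treating $0$ as accepted and $n$ as rejected. Return an accepted $k$ such that $k+1$ is rejected.

*Proof of Theorem 1.4(b).* *(Privacy.)* Given the earlier messages, $s_i^t\in[0,1]$ is a function of $\Gamma(i)$. Rewiring a node changes its own value by at most 1, and each other value by at most $\Lambda/\Delta\le n^{-1/2}$. So each of the at most $J$ rounds has $\ell_2$ sensitivity at most $\sqrt2$. Fact A.2, with $\rho=\varepsilon^2/(16\ln(1/\delta))$, gives $(\varepsilon,\delta)$-privacy.

*(Accuracy.)* By Gaussian tail bounds, with probability $1-o(1)$ no value is clipped, and in every round the total noise over $[n]$ and over each $\Gamma(i)$ is at most $\Delta$ in absolute value. Assume this event.

Suppose a subgraph has minimum degree at least $k+2\Delta$. By induction, all its nodes keep the value 1. There are more than $2\Delta$ of them, so Test$(k)$ accepts.

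Conversely, suppose Test$(k)$ accepts. Then $s^\ell\ne0$. The values never increase, so some $t<\ell$ has $\sum_i(s_i^t-s_i^{t+1})\le n/\ell=\Delta$. The set $S=\{i:s_i^{t+1}>0\}$ is nonempty. Every $i\in S$ has $\sum_{j\in\Gamma(i)}c_j^t>k$, and hence
$$|\Gamma(i)\cap S|\ge\sum_{j\in\Gamma(i)}s_j^{t+1}>k-2\Delta.$$
So the degeneracy exceeds $k-2\Delta$. The output is therefore within $2\Delta+1$ of the degeneracy. ∎

## Appendix A Background on Differential Privacy

The *$\ell_p$ sensitivity* of a vector-valued function of a graph is the largest $\ell_p$ distance between its values on node neighbors.

**Fact A.1 (Laplace mechanism [DMNS06]).** *If a function has $\ell_1$ sensitivity at most $s$, then releasing it with independent Laplace noise of scale $s/\varepsilon$ in each coordinate is $(\varepsilon,0)$-differentially private.*

**Fact A.2 (Composition of Gaussian mechanisms [BS16]).** *Suppose $J$ adaptively chosen functions, each of $\ell_2$ sensitivity at most $s$, are released with independent $\mathcal N(0,\sigma^2)$ noise in each coordinate. Let $\rho=Js^2/(2\sigma^2)$. Then, for every $\delta\in(0,1)$, the release is $\big(\rho+2\sqrt{\rho\ln(1/\delta)},\,\delta\big)$-differentially private.*
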